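\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}

\title{Nielsen regions, the systole and $\lambda_{2g-2}$ of closed hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mondal's eigenvalue bound for a closed hyperbolic surface $S$ of genus $g$, systole $s(S)$ and area $|S|$, in the form $\lambda_{2g-2}(S)>1/4+s(S)^2/|S|^2$. Its topological part is one application of the Borsuk--Ulam theorem to an explicit map.
\end{abstract}

\textbf{Introduction.}
Throughout, $S=\mathbb H/\Gamma$ is a {\it closed hyperbolic surface} of genus $g$. Thus $\mathbb H$ is the hyperbolic plane of curvature $-1$, and $\Gamma\cong\pi_1(S)$ is a discrete cocompact subgroup of $\mathrm{PSL}(2,\mathbb R)$ whose non-trivial elements are all hyperbolic. We list the eigenvalues of the {\it Laplacian} of $S$, with multiplicity, as
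$$0=\lambda_0(S)<\lambda_1(S)\le\lambda_2(S)\le\cdots.$$

\begin{definition}
The {\it systole} $s(S)$ is the length of a shortest closed geodesic of $S$. A path-connected subset of $S$ is {\it elementary} if the image of its fundamental group in $\pi_1(S)$ is cyclic. The trivial group counts as cyclic.
\end{definition}

\begin{notation}
We write $|\cdot|$ for area and $L(\cdot)$ for length. By the Gauss--Bonnet formula, $|S|=2\pi(2g-2)$.
\end{notation}

Our purpose is to give a simple proof of the following bound.

\medskip
\textbf{Theorem 1} {\it Every closed hyperbolic surface $S$ of genus $g$ satisfies
$$\lambda_{2g-2}(S)>\frac14+\frac{s(S)^2}{|S|^2}.$$}

The main theorem of Mondal \cite{Mo} states that $\lambda_{2g-2}(S)>1/4+\epsilon_0$ for every positive $\epsilon_0$ below
$$\min\Big\{\frac1{4(g-1)},\ \frac14(\coth^2\rho_0-1)\Big\},\qquad\text{where } 2s(S)\sinh\rho_0=|S|.$$
The second entry equals $s(S)^2/|S|^2$, so Theorem 1 covers all these $\epsilon_0$. As in \cite{Mo}, the constant depends only on the systole once the genus is fixed.

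The inequality $\lambda_{2g-2}(S)>1/4$ is due to Otal and Rosas \cite{O-R}, who built on work of S\'evennec \cite{Se} and Otal \cite{O}. To a sum of eigenfunctions they attach a positive and a negative subsurface, obtained from its nodal domains by adding and discarding discs and annuli. They stratify a sphere of such functions by Euler characteristic, show that the isotopy classes of the two subsurfaces are locally constant on each stratum, and conclude with a cohomological lemma of S\'evennec. Mondal combined this argument with the Faber--Krahn inequality, a symmetrization of annuli and Cheeger's inequality. Ballmann, Matthiesen and Mondal extended the topological argument to smooth metrics \cite{B-M-M1} and the systolic estimate to variable curvature \cite{B-M-M2}; see their survey \cite{B-M-M3}. We claim novelty only for the proof given here.

We deduce Theorem 1 from two statements, neither of which involves the Laplacian. Put
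$$h=\big(1+4s(S)^2/|S|^2\big)^{1/2}.$$

\textbf{Proposition 1} {\it If $\Omega\subset S$ is an elementary compact subsurface with smooth boundary, then $L(\partial\Omega)>h|\Omega|$.}

\medskip
\textbf{Proposition 2} {\it Every $(2g-1)$-dimensional vector space $\mathcal E$ of continuous real functions on $S$ contains a non-zero $f$ such that all components of $\{f\ne0\}$ are elementary.}

\medskip
The main simplification is in the proof of Proposition 2. We replace the sets $\{f>t\}$ and $\{f<-t\}$ by convex hulls, whose total area is $2\pi k$ for an integer $0\le k\le 2g-2$. For each $k\ge1$ we record, with a sign, the length of the interval of levels $t>0$ at which this area is $2\pi k$. This defines a continuous odd map $\mathcal E\to\mathbb R^{2g-2}$, and any non-trivial zero of it is the required function. The hulls are actual subsets of $S$, monotone under inclusion. For this reason the proof needs no structure theory of nodal sets, no surgery on subsurfaces, no isotopies and no cohomology of strata. The Faber--Krahn inequality and symmetrization are not used either.

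Several ideas are borrowed. Counting the topology of the positive and negative parts of $f$ against the antipodal map is the strategy of \cite{Se} and \cite{O-R}. The use of the levels $\pm t$ in place of the nodal set comes from \cite{B-M-M1}. A monotone passage from subsurfaces to geodesic ones, close to our Lemma 1 but constructed through isotopy classes, appears in Zapolsky's work on topological measures and the Py--Rosenberg quasi-state \cite{Z}. Labelling an object by its size together with an antisymmetric sign is a familiar device in topological combinatorics, as in \cite{Ma2}. The cylinder case of Proposition 1 condenses a computation of \cite{Mo}, and the last step of the proof is Cheeger's argument \cite{Che}.

\section{The systolic bound for $\lambda_{2g-2}(S)$}

We prove the two propositions in turn and then the theorem. Besides standard calculus and plane topology we use three classical results, each stated where it is needed.

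\subsection{Proof of Proposition 1}

\textbf{Theorem (Isoperimetric inequality, \cite[\S2]{B-Z})} {\it A compact topological disc $D\subset\mathbb H$ with smooth boundary satisfies $L(\partial D)^2\ge|D|^2+4\pi|D|$.}

\medskip
Write $s=s(S)$ and let $G\subset\Gamma$ be the image of $\pi_1(\Omega)$. Since $G$ is cyclic, $\Omega\neq S$, so $|\Omega|<|S|$. Lift $\Omega$ isometrically to $\mathbb H/G$.

Assume first that $G$ is trivial. Filling the holes of $\Omega\subset\mathbb H$ can only increase its area and shorten its boundary, so
$$L(\partial\Omega)^2/|\Omega|^2\ \ge\ 1+4\pi/|\Omega|\ >\ 1+4\pi/|S|.$$
An open disc of radius $s/2$ embeds in $S$ and has area at least $\pi s^2/4$. Hence $s^2\le4|S|/\pi<\pi|S|$, which gives $1+4\pi/|S|>h^2$.

Otherwise $\mathbb H/G$ is a cylinder whose core geodesic has length $l\ge s$. It has coordinates $(r,\theta)\in\mathbb R\times\mathbb R/l\mathbb Z$ in which the metric is $dr^2+\cosh^2r\,d\theta^2$ and the area form is $d(\sinh r\,d\theta)$. The interior of $\Omega$ contains a non-contractible loop. Every line $\theta=\mathrm{const}$ meets this loop, and therefore meets $\partial\Omega$ at least twice. This observation and Stokes' formula give, respectively,
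$$\int_{\partial\Omega}|d\theta|\ge2l,\qquad\int_{\partial\Omega}|\sinh r|\,|d\theta|\ge|\Omega|.$$
The vector $(1,|\sinh r|)\in\mathbb R^2$ has Euclidean norm $\cosh r$. By the triangle inequality for integrals,
$$L(\partial\Omega)\ \ge\ \int_{\partial\Omega}\cosh r\,|d\theta|\ \ge\ \big(4l^2+|\Omega|^2\big)^{1/2}\ >\ h|\Omega|,$$
where the last step uses $l\ge s$ and $|\Omega|<|S|$. $\Box$

\subsection{Hulls of open sets}

For a subgroup $G\subset\Gamma$, let $F(G)\subset\partial\mathbb H$ be the set of fixed points of its non-trivial elements, and let $N(G)\subset\mathbb H$ be the interior of the convex hull of $F(G)$. If $G$ is cyclic, then $N(G)$ is empty. If not, then $G$ is non-abelian, $F(G)$ is an infinite dense subset of its limit set, and $N(G)$ is its {\it Nielsen region}. The Gauss--Bonnet formula takes the following form for this region.

\medskip
\textbf{Theorem (Area of the Nielsen region, \cite[\S\S8.5, 10.1, 10.4]{Be})} {\it If $G\subset\Gamma$ is not cyclic and $N(G)/G$ has finite area, then $G$ is finitely generated and this area is a positive integer multiple of $2\pi$.}

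\begin{definition}
Let $p:\mathbb H\to S$ be the projection. The {\it hull} of an open set $U\subset S$ is
$$U^*=p\Big(\bigcup_W N(G_W)\Big),$$
where $W$ runs over the components of $p^{-1}(U)$ and $G_W$ is the stabilizer of $W$ in $\Gamma$.
\end{definition}

\textbf{Lemma 1} {\it Let $U$ and $V$ be open subsets of $S$.
\begin{enumerate}
\item[(a)] If $U\subset V$, then $U^*\subset V^*$.
\item[(b)] If $U\cap V=\emptyset$, then $U^*\cap V^*=\emptyset$.
\item[(c)] The area $|U^*|$ is an integer multiple of $2\pi$. It is positive if some component of $U$ is not elementary.
\end{enumerate}}

\textbf{Proof.} If $U\subset V$, each component $W$ of $p^{-1}(U)$ lies in a component $W'$ of $p^{-1}(V)$, and $G_W\subset G_{W'}$. This proves (a). The other parts rest on the following claim.

{\it If $W,W'\subset\mathbb H$ are disjoint non-empty connected open sets, invariant under subgroups $G,G'\subset\Gamma$ respectively, then $N(G)\cap N(G')=\emptyset$.}

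We may assume that neither group is cyclic. Fix $w\in W$. For $1\ne\gamma\in G$, join $w$ to $\gamma w$ by a path in $W$. Its translates by $\gamma^n$, $n\ge0$, form a path in $W$ which converges to the attracting fixed point of $\gamma$. So any two points $a,b\in F(G)$ are the ends of a path in $W$, and likewise for $F(G')$ and $W'$. Since $W$ and $W'$ are disjoint, $a$ and $b$ cannot separate two points of $F(G')$ on the circle $\partial\mathbb H$. Hence $N(G')$ lies in an open half-plane bounded by the geodesic $ab$.

It follows that $N(G')$ misses the sides of every ideal triangle with vertices in $F(G)$. Now $N(G')$ is connected, and it has infinite area because $F(G')$ is infinite. It cannot lie inside such a triangle, so it misses the whole triangle. These triangles, sides included, cover $N(G)$, and the claim follows.

Since $\gamma N(G_W)=N(G_{\gamma W})$ for $\gamma\in\Gamma$, the union $\bigcup_WN(G_W)$ is all of $p^{-1}(U^*)$. Thus the claim gives (b). It also shows that, for components $W,W'$ of $p^{-1}(U)$, the set $\gamma N(G_W)$ can meet $N(G_{W'})$ only if $\gamma W=W'$. Therefore $U^*$ is the disjoint union of the surfaces $N(G_W)/G_W$, with one $W$ chosen above each component of $U$. In particular these surfaces have finite area. As $G_W$ is the image in $\Gamma$ of the fundamental group of the component $p(W)$, part (c) follows from the theorem above. $\Box$

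\subsection{Proof of Proposition 2}

\textbf{Theorem (Borsuk--Ulam, \cite[\S2.1]{Ma1})} {\it A continuous odd map from the unit sphere of $\mathbb R^{n+1}$ to $\mathbb R^n$ has a zero.}

\medskip
Fix an orthonormal basis of the real Hilbert space $L^2(S)$. For $0\ne u\in L^2(S)$, let $\sigma(u)=\pm1$ be the sign of the first non-zero coefficient of $u$. We only need that $\sigma(-u)=-\sigma(u)$.

For $f\in\mathcal E$, $t>0$ and $k=0,\dots,2g-2$, put
$$A^\pm(f,t)=\{\pm f>t\}^*,\qquad u(f,t)=\mathbf 1_{A^+(f,t)}-\mathbf 1_{A^-(f,t)}\in L^2(S),$$
$$I_k(f)=\{t>0:\ |A^+(f,t)|+|A^-(f,t)|=2\pi k\}.$$
The two sets $A^\pm(f,t)$ are disjoint by Lemma 1(b), so by (c) the sets $I_k(f)$ partition $(0,\infty)$. By (a), both $A^+(f,t)$ and $A^-(f,t)$ shrink as $t$ grows. Hence each $I_k(f)$ is an interval, possibly empty or a point, on which both sets are constant up to measure zero. For $k\ge1$ this interval lies in $(0,\max|f|)$, and $u(f,t)$ is the same non-zero element of $L^2(S)$ for all $t$ in it. We can therefore define $\Phi=(\Phi_1,\dots,\Phi_{2g-2}):\mathcal E\to\mathbb R^{2g-2}$ by
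$$\Phi_k(f)=\int_{I_k(f)}\sigma(u(f,t))\,dt=\pm\,\mathrm{length}\,(I_k(f)).$$

The map $\Phi$ is odd, since $I_k(-f)=I_k(f)$ and $u(-f,t)=-u(f,t)$.

It is also continuous. Let $f_n\to f$ in $\mathcal E$, hence uniformly. All but finitely many $t>0$ are interior to some $I_j(f)$, $j\ge0$. For such a $t$, choose $\delta>0$ with $t-\delta,\,t+\delta\in I_j(f)$. For large $n$,
$$\{\pm f>t+\delta\}\subset\{\pm f_n>t\}\subset\{\pm f>t-\delta\}.$$
By (a), $A^\pm(f_n,t)$ then agrees with $A^\pm(f,t)$ up to measure zero, so that $t\in I_j(f_n)$ and $u(f_n,t)=u(f,t)$. Dominated convergence on the bounded interval $(0,\sup_n\max|f_n|)$ gives $\Phi(f_n)\to\Phi(f)$.

Since $\dim\mathcal E=2g-1$, the Borsuk--Ulam theorem yields $f\ne0$ with $\Phi(f)=0$. Suppose that a component of $\{f\ne0\}$ is not elementary. Then it contains two loops, with a common base point, which do not commute in $\pi_1(S)$. By compactness, for all small $t>0$ their union lies in $\{f>t\}$ or in $\{-f>t\}$. By (c), none of these $t$ is in $I_0(f)$. So some $I_k(f)$ with $k\ge1$ has positive length, contrary to $\Phi(f)=0$. $\Box$

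\subsection{Proof of Theorem 1}

Let $\mathcal E$ be spanned by real orthonormal eigenfunctions for $\lambda_0(S),\dots,\lambda_{2g-2}(S)$, and take $f\in\mathcal E$ as in Proposition 2. Then $f$ is smooth and $\|\nabla f\|_2^2\le\lambda_{2g-2}(S)\|f\|_2^2$. Put $m=\max f^2$. By Sard's theorem, for almost every $t\in(0,m)$ the set $\Omega_t=\{f^2\ge t\}$ is a non-empty compact subsurface with smooth boundary $\{f^2=t\}$. Its components lie in components of $\{f\ne0\}$, so they are elementary. Summing Proposition 1 over them gives $L(\partial\Omega_t)>h|\Omega_t|$. By the coarea formula and the Cauchy--Schwarz inequality,
\begin{align*}
h\|f\|_2^2=h\int_0^m|\Omega_t|\,dt&<\int_0^mL(\partial\Omega_t)\,dt=\int_S|\nabla(f^2)|\\
&\le2\|f\|_2\|\nabla f\|_2\le2\sqrt{\lambda_{2g-2}(S)}\,\|f\|_2^2.
\end{align*}
Hence $\lambda_{2g-2}(S)>h^2/4=1/4+s(S)^2/|S|^2$. $\Box$

\end{document}
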